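# Linear differential equations with irregular singular points of arbitrary rank: the differential relations of the characteristic exponents and Stokes multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract**

For linear differential systems of any dimension, with any number of singular points of any ranks, the monodromy and Stokes data are studied as functions of the coefficients. Every algebraic differential relation satisfied by these functions is shown to follow from the isomonodromy equations, the values of the formal exponents, and the Poisson brackets. The same holds for the second-order equation with two irregular singular points. Hence a monodromy invariant either is an algebraic function of the formal multipliers or satisfies no algebraic partial differential equation beyond those expressing isomonodromy. In the second-order case of rank three, the characteristic exponent satisfies no algebraic partial differential equation in its twelve parameters, and it cannot be composed of analytic functions of eleven or fewer variables.

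## 1. Introduction

We start from the differential equation
$$z^2f''+zf'-Q(z)f=0,\qquad Q(z)=\sum_{m=-\ell'}^{\ell}Q_mz^m,\tag{1.1}$$
with $\ell,\ell'\ge1$ and $Q_\ell Q_{-\ell'}\ne0$. Its singular points $0$ and $\infty$ are irregular, of ranks $\ell'/2$ and $\ell/2$. Rescaling $z$ removes one parameter and leaves $d=\ell+\ell'$. Mathieu's equation has $\ell=\ell'=1$, and the equation of Bühring [4] has $\ell=\ell'=6$.

Together with (1.1) we treat the general system
$$Y'=A(z)Y,\qquad A(z)=\sum_{\nu=1}^{S}\sum_{l=0}^{r_\nu}\frac{A_{\nu l}}{(z-a_\nu)^{l+1}},\qquad\sum_\nu A_{\nu0}=0,\tag{1.2}$$
with traceless $n\times n$ matrices $A_{\nu l}$. Its parameters are the $a_\nu$ and the matrix entries. With $N=\sum(r_\nu+1)$, we assume
$$N\ge4\ \text{ if } n=2,\qquad N\ge3\ \text{ if } n\ge3.\tag{1.3}$$
This excludes only systems solved by elementary or (confluent) hypergeometric functions.

For generic parameters, (1.2) has at $a_\nu$ a formal solution
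$$\hat F_\nu(z)\,(z-a_\nu)^{L_\nu}\exp\Lambda_\nu(z),\tag{1.4}$$
where $\hat F_\nu$ is a power series and $L_\nu$, $\Lambda_\nu$ are diagonal. The entries of $L_\nu$ are the *formal exponents*, which are algebraic functions of the parameters. The entries of $\exp(2\pi\mathrm iL_\nu)$ are the *formal multipliers*. Equation (1.1) has one independent formal exponent at each singular point of integer rank.

Between its singular points, (1.1) has multiplicative solutions $z^{\pm\omega}\sum_{m\in\mathbb Z}c_mz^m$ with characteristic exponent $\omega$. A system with two singular points has $n$ such exponents. For these quantities and for the Stokes and connection coefficients, there are limit formulas, convergent series and algorithms [4, 17, 18, 22]. All are infinite processes, whereas hypergeometric equations lead to finite products of gamma functions. One would like to know whether a finite formula exists, or at least a differential equation with respect to the parameters.

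Some relations are classical: the data are constant along the isomonodromic flows [14], and the monodromy map respects natural Poisson structures [2]. The closest negative results known to us are those of Casale [6] and of Cantat and Loray [5]. They concern two particular isomonodromy equations with $n=2$, the first and sixth Painlevé equations. The transcendence of the monodromy map itself is studied in [23] and, for $n=1$, in [21].

This paper answers the question for (1.1) and (1.2). Theorem 3 shows that there are no algebraic differential relations beyond those imposed by isomonodromy, the formal exponents and the Poisson brackets. Theorem 2 gives the consequence for a single invariant, in the spirit of Hölder's theorem on the gamma function [12]. Theorem 4 excludes closed formulas for the characteristic exponents, by a counting argument going back to Hilbert and Ostrowski [20].

We first let the parameters tend to infinity and deduce that certain shears of the monodromy data preserve all relations. These shears play the part of Ramis's exponential torus [19]. We then show that they generate all Hamiltonian flows, to any finite order. The coordinates are those of Fock and Goncharov [8]. Their connection with WKB analysis for $n=2$ is due to [10, 13, 1], but we need only leading approximations and no Borel summation.

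The results concern the dependence on all the parameters, and special subfamilies may well have closed formulas. Systems with ramified formal solutions, other than (1.1), are not treated.

## 2. Flags of solutions and their coordinates

At an irregular singular point of (1.2), choose a direction in which the leading terms of $\Lambda_\nu$ have distinct real parts, together with its rotations through multiples of $\pi/r_\nu$. In each of these $2r_\nu$ directions, ordering the solutions by growth gives a complete flag. At a regular singular point, an ordering of the Frobenius solutions gives a flag. For (1.1) we use the subdominant solutions, in $\ell$ directions at infinity and $\ell'$ at the origin.

Deleting small discs around the irregular points gives a surface $\Sigma$. Its *vertices* are the chosen directions, marked on the boundary, and the regular singular points, regarded as punctures. Each vertex $i$ of the universal cover carries a flag $\mathcal F_i^1\subset\dots\subset\mathcal F_i^n$, and the monodromy permutes these flags.

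Let $\mathcal X$ be the variety of all such families of flags with their monodromy, modulo $PGL_n$. A point of $\mathcal X$ encodes the Stokes and connection matrices up to normalization. By an *invariant* we mean an algebraic function on $\mathcal X$. The formal multipliers and $\exp(2\pi\mathrm i\omega)$ are examples.

The equations, equipped with the above choices, form a connected manifold. Indeed, the conditions on the leading eigenvalues are convex, and loops in the parameter space permute the orderings. On the universal cover of this manifold we obtain the monodromy map $\Phi$, with values in $\mathcal X$. For (1.2) we put $d=(n-1)(nN-2n+S-2)$. The proofs of the following lemma and of Lemmas 2, 3 and 5 are given in Section 7.

**Lemma 1.** *The variety $\mathcal X$ has dimension $d$, and $\Phi$ is a submersion at generic points.*

The level sets of $\Phi$ are the isomonodromic families in the case (1.2), and locally the orbits of the rescaling in the case (1.1).

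We recall the following from [8, Sections 9, 10]. Choose nonzero multivectors $i^a\in\Lambda^a\mathcal F_i^a$ and a triangulation $T$ of $\Sigma$. To each lattice point $w$ of a triangle $ijp$, other than its corners, belongs a determinant
$$D_w=i^a\wedge j^b\wedge p^{\,n-a-b}.$$
There are $n-1$ such points on each edge and $\binom{n-1}2$ inside each triangle. For a certain skew-symmetric integer matrix $\epsilon$, the functions $X_v=\pm\prod_wD_w^{\epsilon_{vw}}$, with $v$ not on the boundary of $\Sigma$, are birational coordinates on $\mathcal X$. The bracket
$$\{X_v,X_w\}=\epsilon_{vw}X_vX_w\tag{2.1}$$
is independent of $T$. Replacing an edge by the other diagonal of its quadrilateral, a *flip*, is a sequence of cluster mutations at the lattice points inside the quadrilateral.

Let $e=ij$ be an interior edge with opposite vertices $p,q$. Take a basis $y_1,\dots,y_n$ with
$$\mathcal F_i^a=\langle y_1,\dots,y_a\rangle,\qquad\mathcal F_j^a=\langle y_{n-a+1},\dots,y_n\rangle,$$
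and write $p^1=\sum p_by_b$, $q^1=\sum q_by_b$. With $p,q$ suitably ordered, the coordinate at the point of $e$ belonging to $i^a\wedge j^{n-a}$ is
$$X_{e,a}=-\frac{p_{a+1}q_a}{p_aq_{a+1}}.\tag{2.2}$$
Put $E_v=X_v\,\partial/\partial X_v$, and $E_v=0$ for $v$ on the boundary. We call $E_e=\sum_aE_{e,a}$ the *shear* along $e$.

Generically $\mathcal F_p=V\mathcal F_i$ and $\mathcal F_q=U^{-1}\mathcal F_j$, with $U$ upper and $V$ lower unipotent. The $(n-1)^2$ coordinates inside the quadrilateral describe $(U,V)$ modulo conjugation by diagonal matrices. For diagonal $t$, replacing $U$ by $t^{-1}Ut$ multiplies $X_{e,a}$ by $t_{a+1}/t_a$ and leaves the others unchanged. Thus the flow of $E_e$ replaces $U$ by $U(c)=(c^{\,l-b}U_{bl})$.

For $1\le a\le n-1$ let
$$P_a(c)=\text{leading principal minor of order $a$ of }U(c)V.\tag{2.3}$$
This is a polynomial in $c$ with $P_a(0)=1$. Its values are cross ratios of the kind studied in [16]. Let $\tau=U_{1n}V_{n1}$ be the highest coefficient of $P_1$.

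**Lemma 2.** *Let $T$ have no self-folded triangles, and let $E_{e'}$ be the shear along $e'=pq$ in the flipped triangulation. Then*
$$\Big\{\sum_a\log P_a(1),\ \cdot\ \Big\}=E_{e'}+E_e-E_{pj}-E_{iq}.\tag{2.4}$$
*On functions of $(U,V)$ we also have $\{\log\tau,\cdot\}=E_{e,1}-E_{e,n-1}$.*

## 3. Large parameters and the invariance under shears

A *relation* of order $s$ is a polynomial in the parameters, the $X_v^{\pm1}$, and the derivatives of the $X_v$ up to order $s$ with respect to the parameters, which vanishes identically when $\Phi$ is substituted. The common zeros of these relations form an irreducible variety $\mathcal J_s$ in the space of $s$-jets of maps from the parameter space to $\mathcal X$. By Lemma 1 it dominates $\mathcal X$, so up to birational equivalence it is independent of $T$.

A vector field on an open subset of $\mathcal X$ acts on jets through its flow. We call it *admissible* if it is tangent to every $\mathcal J_s$. Admissible fields form a Lie algebra, and their flows carry $\Phi$ into maps which satisfy all its relations. Tangency to $\mathcal J_s$ above a point of $\mathcal X$ is a linear condition on the $s$-jet of the field at that point.

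Let $J_0=\operatorname{diag}(n-1,n-3,\dots,1-n)$ and $J_\pm$ be the standard generators of the irreducible $n$-dimensional representation of $\mathfrak{sl}_2$. In (1.2) we take
$$A=k(\alpha J_++\beta J_-)+k^{-n}B.\tag{3.1}$$
Here $\alpha,\beta$ are rational functions with poles of exact orders $r_\nu+1$ at the $a_\nu$ and of order $O(z^{-2})$ at infinity, and $B$ is any matrix of the form (1.2) with these poles. In (1.1) we take $Q=k^2\tilde Q$. For $Y=(zf'/k,f)$ this gives (3.1) with $n=2$, $B=0$, $\alpha=\tilde Q/z$, $\beta=1/z$.

In both cases put $\phi=\alpha\beta\,dz^2$. Up to a Möbius transformation, every quadratic differential with the corresponding pole orders arises in this way. For (1.2) one merely distributes its zeros between $\alpha$ and $\beta$.

We use the following facts from [3, Sections 3, 4, 10]. Suppose $\phi$ has simple zeros and no horizontal trajectory of finite length. Then the trajectories issuing from the zeros cut the sphere into strips and half-planes. One trajectory from each strip gives a triangulation $T$ of $\Sigma$, with one zero in each triangle. Every triangulation arises in this way. The differentials belonging to $T$ form, modulo Möbius transformations, an open cell. Coordinates on this cell are the periods
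$$Z_e=\pm2\int\sqrt\phi,$$
taken from zero to zero across the strips. Triangulations related by a flip have adjacent cells.

The trajectories approaching the poles supply the choices of Section 2. Put $Z_v=Z_e$ if $v$ lies on $e$, and $Z_v=0$ if $v$ lies inside a triangle.

**Lemma 3.** *Let $\phi$ belong to $T$. For a suitable sign of each $Z_e$ and some $\varepsilon>0$, the $X_v$ are holomorphic and nonzero for large $k$ in the sector $|\arg k|\le\frac12\pi+\varepsilon$, and*
$$\log|X_v|=\operatorname{Re}(kZ_v)+O(\log|k|).\tag{3.2}$$
*This holds uniformly for bounded $B$ and for $\alpha,\beta$, together with their poles, in a small neighbourhood.*

A change of size $|k|^{-n}$ in the parameters is absorbed by changes of $\alpha,\beta,B$ which alter $kZ_v$ by $O(1)$. By Cauchy's inequalities, each derivative of $X_v$ is therefore $\exp(kZ_v)$ times a function of polynomial growth in $k$.

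Grade the polynomials on the jet space by integer combinations $\gamma$ of the edges. The coordinate $X_{e,a}$ and its derivatives have degree $e$, and all other variables have degree $0$. Let $R=\sum R_\gamma$ be a relation, split into homogeneous parts. Along (3.1) it reads
$$\sum_\gamma g_\gamma(k)\exp(kZ_\gamma)=0,\tag{3.3}$$
where $Z_\gamma=\sum\gamma_eZ_e$ and the $g_\gamma$ are holomorphic and of polynomial growth in the sector.

Choose $\alpha,\beta$ so that the $Z_e$ are linearly independent over $\mathbb Q$. Such choices are dense. Take a ray in the sector along which the finitely many $\operatorname{Re}(kZ_\gamma)$ grow at distinct rates. If not all $g_\gamma$ vanish, the nonzero one with the dominant exponential is $O(\exp(-\delta|k|))$ on this ray, for some $\delta>0$.

But the sector has opening greater than $\pi$. Shift its vertex, divide by a power of $k$, and map it onto a half-plane. We obtain a bounded holomorphic function which decays faster than every exponential along a ray. By the Phragmén–Lindelöf principle it vanishes identically, a contradiction.

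So all $g_\gamma$ vanish. As $\alpha,\beta,B$ vary, the points (3.1) are dense in an open set of parameters, and hence every $R_\gamma$ is a relation. The ideal of relations is thus homogeneous, which means that it is preserved by the flows of the $E_e$. The argument applies equally after a flip, since the two cells are adjacent. This proves

**Lemma 4.** *The shears along the edges of $T$, and of any triangulation obtained from $T$ by a flip, are admissible.*

## 4. The flows generated by the shears

From now on $T$ has no self-folded triangles. Such a triangulation exists [9]. For each interior edge $e$ write
$$\prod_aP_a(c)=\prod_x(1+cx),\qquad x\ne0,\tag{4.1}$$
and call the algebraic functions $x$ the *roots* of $e$.

**Lemma 5.** *At a generic point of $\mathcal X$:*

*(a) the roots of each edge are distinct;*

*(b) the differentials of the roots of all the edges span the cotangent space;*

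*(c) the graph on all the roots, in which $x$ and $x'$ are joined when $\{x,x'\}\ne0$, is connected.*

Call a function $H$ admissible if $\{H,\cdot\}$ is. By (2.4) and Lemma 4, $\sum_a\log P_a(1)$ is admissible. The flow of $E_e$ preserves both the bracket and the $\mathcal J_s$, so
$$\sum_a\log P_a(c)=\sum_x\log(1+cx)$$
is admissible for all small $c$. Expanding in $c$, we find that the rational function $\sum_x\chi(x)$ is admissible for every polynomial $\chi$.

Fix a point $X^0$ at which Lemma 5 holds, with cotangent space $\mathcal W$. Consider the admissible rational functions regular at $X^0$. Their lowest-order Taylor terms span a graded subspace $\mathfrak g$ of the symmetric algebra $S(\mathcal W)$. This subspace is closed under the constant bracket obtained by evaluating (2.1) at $X^0$.

By (a), we can choose $\chi$ to agree to high order with $(x-x(X^0))^m$ at one root and with zero at the other roots of the same edge. Hence $(dx)^m\in\mathfrak g$ for all roots $x$ and all $m$.

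Suppose that $S(\mathcal W')\subset\mathfrak g$ for a subspace $\mathcal W'$, and that $\{\mathcal W',dx\}\ne0$. For $\eta\in\mathcal W'$ we have
$$\{\eta^{a+1},(dx)^{b+1}\}=(a+1)(b+1)\{\eta,dx\}\,\eta^a(dx)^b.\tag{4.2}$$
The $\eta$ with $\{\eta,dx\}\ne0$ are dense in $\mathcal W'$, so their $a$th powers span $S^a(\mathcal W')$. It follows that $S(\mathcal W'+\mathbb C\,dx)\subset\mathfrak g$. By (b) and (c), repeating this step gives $\mathfrak g=S(\mathcal W)$.

Thus every finite jet at $X^0$ is the jet of an admissible function. Let $H$ be any Laurent polynomial in the $X_v$. Tangency depends only on a finite jet, so $\{H,\cdot\}$ is tangent to $\mathcal J_s$ above every generic point. Since $\mathcal J_s$ is irreducible and dominates $\mathcal X$, the field is tangent everywhere. Approximating jets once more, we obtain

**Theorem 1.** *For every function $H$ analytic on an open subset of the coordinate torus of $\mathcal X$, the Hamiltonian field $\{H,\cdot\}$ is admissible.*

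## 5. The relations satisfied by the monodromy data

Let $h$ be an invariant which is not a Casimir function, so that $\{h,\cdot\}\ne0$. Suppose that $F=h\circ\Phi$ satisfies an algebraic partial differential equation $R[F]=0$ of order $s$, with coefficients polynomial in the parameters.

Take a generic parameter value $u$, so that $h$ is unramified at $\Phi(u)$ and the jet of $\Phi$ at $u$ is a smooth point of $\mathcal J_s$. Near this point the equation holds on all of $\mathcal J_s$. To see this, pass to a finite cover of $\mathcal X$ on which $h$ is rational; the Zariski closure of the lifted jets has the same dimension as $\mathcal J_s$.

Let $\varphi_H$ be the time-one flow of a small polynomial Hamiltonian $H$. Theorem 1 gives
$$R[h\circ\varphi_H\circ\Phi](u)=0.\tag{5.1}$$
The map sending $H$ to the $s$-jet of $h\circ\varphi_H$ at $\Phi(u)$ has the differential $H\mapsto\{H,h\}$. This differential is surjective, as one sees by straightening the field $\{h,\cdot\}$. So the jets of the functions $h\circ\varphi_H$ fill an open set. But $R[g\circ\Phi](u)$ is a polynomial in the jet of $g$. Therefore it vanishes for every analytic $g$, first for generic $u$ and then by continuity for all $u$.

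We next identify the Casimir functions (compare [11]). A formal multiplier $F=\exp(2\pi\mathrm i\mu)$ satisfies $\partial F=2\pi\mathrm i(\partial\mu)F$ with $\mu$ algebraic. The function $F=1$ does not satisfy this equation or its conjugates. By what was just shown, the formal multipliers are Casimir functions.

Conversely, the Casimir functions are the algebraic functions of the monomials $X^\gamma$ with $\epsilon\gamma=0$. For such $\gamma$, prescribe $D_w=t^{\gamma_w}$ with $t>0$, and $D_w=1$ on the boundary. By [8] these values determine flags together with multivectors $i^a$. All $X_v$ are independent of $t$, so only the $i^a$ change, by $n-1$ factors at each vertex. The conditions $D_w=1$ determine the factors along a boundary component from those at one of its vertices. For (1.1) they leave no free factor if the number of these vertices is odd.

The corank of $\epsilon$ is therefore at most the number of independent formal exponents. As these exponents can be varied freely, the Casimir functions are exactly the algebraic functions of the formal multipliers. We have proved

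**Theorem 2.** *For (1.1), or for (1.2) subject to (1.3), let $h$ be an invariant which is not an algebraic function of the formal multipliers. Then every algebraic partial differential equation satisfied by $h\circ\Phi$ is satisfied by $g\circ\Phi$ for all analytic $g$.*

*In particular, let $u_1,\dots,u_d$ be parameters with respect to which $\Phi$ has nonzero Jacobian. Then $h\circ\Phi$ and all its derivatives with respect to $u_1,\dots,u_d$ are algebraically independent over the rational functions of the parameters.*

The last statement follows because $g\circ\Phi$ has an arbitrary jet in $u_1,\dots,u_d$.

To treat all the invariants at once, let $\varphi$ be a germ of an analytic automorphism of the coordinate torus which preserves the bracket and the rational Casimir functions. In the coordinates $\log X_v$ the bracket is constant, and translations along its leaves are Hamiltonian flows. So we may assume that $\varphi$ fixes a point, which we take as origin.

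The maps $\lambda^{-1}\varphi(\lambda\,\cdot)$ join $\varphi$ to its linear part. The linear maps preserving the bracket and the Casimir functions form a connected group. Hence $\varphi$ is joined to the identity by a path of germs of the same kind. The fields generating this path are Hamiltonian, by Poincaré's lemma with parameters. Theorem 1 now yields

**Theorem 3.** *For (1.1), or for (1.2) subject to (1.3), every algebraic differential relation between the parameters and the monodromy data $\Phi$ is also satisfied by $\varphi\circ\Phi$, for every germ $\varphi$ preserving the bracket and the rational Casimir functions.*

In other words, no relation distinguishes $\Phi$ from a nearby map with the same level sets, the same formal multipliers and the same Poisson brackets.

## 6. The characteristic exponent

The formal exponents of (1.1) do not involve $Q_0$, whereas $\omega\sim\sqrt{Q_0}$ for large $Q_0$. So Theorem 2 applies to $\exp(2\pi\mathrm i\omega)$.

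For a system with two singular points, both irregular, move them to $0$ and $\infty$ and consider
$$zY'=(\delta\Lambda z^{r}+A_0+\delta\Lambda z^{-r'})Y,$$
where $\Lambda$ is diagonal with distinct entries. The formal exponents are given by the diagonal of $A_0$. For small $\delta$, the characteristic exponents are close to the eigenvalues of $A_0$, and each of these varies with the off-diagonal entries. Thus Theorem 2 applies here too.

We say that a function of the parameters is *composed of functions of fewer than $d$ variables* if it arises from the parameters and constants by finitely many of the following steps:

1. algebraic operations and differentiation;
2. adjoining finitely many functions whose first partial derivatives are algebraic over these functions and the earlier ones, as with quadratures, exponentials and solutions of algebraic ordinary differential equations;
3. substituting earlier functions into an arbitrary analytic function of fewer than $d$ variables.

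Let $\theta(s)$ be the transcendence degree of the field generated by the derivatives, up to order $s$, of all the functions constructed so far. Step 1 at most replaces $\theta(s)$ by $\theta(s+1)$. Step 2 adds a constant. By the chain rule, step 3 adds at most $\binom{s+d-1}{d-1}$. So $\theta(s)=O(s^{d-1})$, whereas Theorem 2 provides $\binom{s+d}{d}$ independent derivatives.

For (1.1) we may take the $Q_m$ with $m<\ell$ as $u_1,\dots,u_d$. We also recall that the functions satisfying some algebraic partial differential equation form a field closed under exponentiation [15]. The result is

**Theorem 4.** *No invariant to which Theorem 2 applies is composed of functions of fewer than $d$ variables. The same is true of the characteristic exponent of (1.1), and of the characteristic exponents of (1.2) when there are two singular points, both irregular.*

*For (1.1) with $Q_\ell=1$, the characteristic exponent satisfies no nonzero algebraic partial differential equation in the remaining $\ell+\ell'$ parameters.*

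For Mathieu's equation, this excludes every formula built from functions of one variable. For the equation of [4] we have $d=12$. Its characteristic exponent therefore cannot be expressed by gamma and zeta functions, by functions ${}_pF_q$ with $p+q\le10$, or even by the characteristic exponents of all the equations (1.1) with $\ell+\ell'<12$.

None of the six Stokes multipliers in [4] satisfies an algebraic partial differential equation either. The rotation $z\mapsto z\exp(\pi\mathrm i/3)$ acts linearly on the parameters and permutes these multipliers up to elementary factors. If one satisfied such an equation, all would. Then so would $\cos2\pi\omega$, by Theorem 3 of [4].

## 7. Postponed proofs

### *7.1 Proof of Lemma 1*

For (1.2), a triangulation has $2N+S-6$ interior edges and $2N-4$ triangles. Counting coordinates gives $\dim\mathcal X=d$. Fix the poles and the exponential parts $\Lambda_\nu$. Modulo constant gauge transformations, the remaining systems depend on
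$$(N-2)(n^2-1)-(N-S)(n-1)=d$$
parameters. If two nearby generic ones have the same image, they have the same formal exponents and, after normalization, the same Stokes and connection matrices. The quotient of their fundamental matrices is then holomorphic on the sphere, hence constant [14, 2]. So $\Phi$ is locally injective on a manifold of dimension $d$, and therefore locally biholomorphic there.

For (1.1) there are $d$ interior edges. By (3.2) and the Borel–Carathéodory inequality, the derivatives of $\log X_e-kZ_e$ with respect to the coefficients of $\tilde Q$ are $O(\log|k|)$. The differentials of the $Z_e$ are independent, so those of the $X_e$ are independent for large $k$. The proof of Lemma 3 below does not use Lemma 1.

### *7.2 Proof of Lemma 2*

Let $w$ run over the lattice points of the quadrilateral, including those on its sides, and let $\epsilon$ be the matrix of the quadrilateral taken by itself. Consider the linear map
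$$\mathrm d\log D_w\mapsto E_w.\tag{7.1}$$
For an interior point $v$, it sends $\mathrm d\log X_v$ to $\sum_w\epsilon_{vw}E_w=\{\log X_v,\cdot\}$. Hence it sends $\mathrm df$ to $\{f,\cdot\}$ for every function $f$ of the interior coordinates.

With $m_w=\max(0,-\epsilon_{vw})$, the mutation at $v$ reads
$$D_v'=\frac{1+X_v}{D_v}\prod_wD_w^{m_w},\qquad X_v'=\frac1{X_v},\qquad X_w'=X_wX_v^{m_w}(1+X_v)^{\epsilon_{vw}}.$$
If two sides of the quadrilateral are the same edge of $T$, a coordinate on that edge receives both factors. Differentiation gives $E_w'=E_w$ for $w\ne v$, and
$$E_v'=-E_v+\sum_w\Big(m_w+\frac{\epsilon_{vw}X_v}{1+X_v}\Big)E_w.$$
The form $\mathrm d\log D_v'$ is the same combination of the $\mathrm d\log D_w$. So the rule (7.1) survives each mutation, and hence the flip.

The definitions give
$$P_a(1)=\pm\frac{(p^a\wedge q^{n-a})(i^a\wedge j^{n-a})}{(p^a\wedge j^{n-a})(i^a\wedge q^{n-a})},$$
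$$\tau=\pm\frac{(p^1\wedge i^{n-1})(j^1\wedge q^{n-1})(i^1\wedge j^{n-1})}{(p^1\wedge j^{n-1})(i^1\wedge q^{n-1})(j^1\wedge i^{n-1})}.$$
Applying (7.1) to the first formula and summing over $a$, we get (2.4). In the second formula, only $i^1\wedge j^{n-1}$ and $j^1\wedge i^{n-1}$ do not belong to the sides. Since no side is the edge $e$, the fields belonging to the sides annihilate functions of $(U,V)$. This gives the second assertion.

### *7.3 Proof of Lemma 3*

It suffices to treat $|\arg k|\le\frac12\pi-\varepsilon$. Indeed, multiplying $\alpha,\beta$ by $\exp(\mathrm i\vartheta)$ and $k$ by $\exp(-\mathrm i\vartheta)$, with $|\vartheta|\le2\varepsilon$, keeps $\phi$ in its cell and leaves $kZ_v$ unchanged.

Put $g=(\alpha/\beta)^{1/4}$, $\xi=k\int\sqrt\phi$ and $Y=g^{J_0}CW$, where the constant matrix $C$ satisfies $C^{-1}(J_++J_-)C=J_0$. Then
$$\frac{dW}{d\xi}=(J_0+K)W,\qquad K=\frac{C^{-1}\big(k^{-n}g^{-J_0}Bg^{J_0}-(g'/g)J_0\big)C}{k\sqrt{\alpha\beta}}.\tag{7.2}$$
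Let $\rho$ be $|k|$ times the distance to the nearest zero in the metric $|\phi|^{1/2}$. Away from the zeros, and in particular near the poles, $K=O(1/k)$. Near a zero $\zeta$ we have $\rho\asymp|k||z-\zeta|^{3/2}$, and for $\rho\ge1$ we have $g^{-J_0}Bg^{J_0}=O(|k|^{(n-1)/3})$. Hence
$$K=O(\rho^{-1}+|k|^{-1}),\qquad\rho\ge1.\tag{7.3}$$

We use the roughness of exponential dichotomies [7] in the following form. Suppose $|K|\le\delta$, with $\delta$ small, on a half-line whose direction makes an angle at most $\frac12\pi-\varepsilon$ with the real $\xi$-axis. Then the flag of solutions ordered by growth stays within $O(\delta)$ of the corresponding coordinate flag, and it is the only flag of solutions which stays near it. On a trajectory ending at a vertex $i$, this flag is $\mathcal F_i$.

*The triangles.* Let $\zeta$ be a zero of $\alpha$; a zero of $\beta$ is treated symmetrically. Put $z=\zeta+k^{-2/3}t$ and $Y=k^{-J_0/6}\tilde Y$. On compact sets of $t$, the system converges to
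$$\frac{d\tilde Y}{dt}=\big(\alpha'(\zeta)\,t\,J_++\beta(\zeta)J_-\big)\tilde Y,\tag{7.4}$$
the $(n-1)$th symmetric power of Airy's equation.

Take any sequence with $k\to\infty$ along which $\arg k$, $\alpha$, $\beta$ and the three flags of the triangle, evaluated at $t=0$, converge. The three trajectories from $\zeta$ keep a fixed distance from the zeros, except near their starting point. By (7.3), on each of them the corresponding flag stays near the coordinate flag beyond a fixed value of $\rho$. The same is then true in the limit.

By uniqueness, the limits are the three growth flags of (7.4). These are the osculating flags of a rational normal curve at three distinct points, and all their determinants $D_w$ are nonzero. So, in the frame $\tilde Y$ at $\zeta$, the three flags remain uniformly in general position. This proves (3.2) inside the triangles.

*The edges.* Let $\sigma$ be the straight segment joining the two zeros $\zeta,\zeta'$ across the strip of $e=ij$. We omit end pieces of fixed large $\xi$-length, on which the rescaled system has bounded coefficients. Through each remaining point of $\sigma$ passes a trajectory from $i$ to $j$ on which $K$ is small.

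Therefore $\mathcal F_i$ and $\mathcal F_j$ are near opposite coordinate flags, and each basis solution $y_b$ of Section 2 is near a coordinate axis. By (7.2), its dominant component has logarithmic derivative $\pm(n+1-2b)+O(|K|)$. By (7.3), $\int_\sigma|K|\,|d\xi|=O(\log|k|)$. With norms taken in the frames $\tilde Y$, it follows that
$$\log\frac{\|y_b(\zeta)\|}{\|y_b(\zeta')\|}=\pm(n+1-2b)\operatorname{Re}\Big(k\int_\sigma\sqrt\phi\Big)+O(\log|k|),\tag{7.5}$$
with a sign independent of $b$.

Let $\zeta$ lie in the triangle $ijp$. By general position, the numbers $|p_b|\,\|y_b(\zeta)\|$ are comparable for all $b$. So are the numbers $|q_b|\,\|y_b(\zeta')\|$. Inserting this and (7.5) in (2.2) gives (3.2).

Finally, the flags depend holomorphically on generic parameters. Where formal exponents at a regular point differ by integers, the bounds just obtained show that the singularities of the $X_v^{\pm1}$ are removable.

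### *7.4 Proof of Lemma 5*

(a) For diagonal $t$, the map $(t,U,V)\mapsto tUV$ is an open embedding into $GL_n$. The leading principal minors of a general matrix are distinct irreducible polynomials, and hence so are those of $UV$.

The map $U\mapsto U(c)$ is an automorphism for $c\ne0$, and $P_a(0)=1$. So the $P_a$ are distinct irreducible polynomials in $(U,V,c)$. By Gauss's lemma they are irreducible over the functions of $(U,V)$. They remain irreducible over $\mathbb C(\mathcal X)$, which is purely transcendental over the field of the coordinates inside the quadrilateral. This proves (a).

(b) It suffices to find $(n-1)^2$ algebraically independent combinations of the coefficients of the $P_a$. The roots of $e$ then account for all the coordinates on $e$ and inside its two triangles. We use twice the fact that an algebraic dependence passes to the leading terms of expansions in a small parameter.

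Put $U=1+\delta u$ and $P_0=P_n=1$. To first order in $\delta$, the difference $P_b-P_{b-1}$ is $\delta$ times the $b$th diagonal entry of $V^{-1}u(c)V$. The coefficient of $c^m$ in that entry is
$$\sum_l(V^{-1})_{bl}\,u_{l,l+m}\,V_{l+m,b}.$$
Now multiply the $l$th row of $u$ by $\delta^l$. The leading term has $l=\max(1,b-m)$. For $1\le m\le n-1$ and $b\ne m+1$, we obtain the $(n-1)^2$ functions
$$(V^{-1})_{b1}\,u_{1,m+1}V_{m+1,b}\quad(b\le m),\qquad(V^{-1})_{b,b-m}\,u_{b-m,b}\quad(b\ge m+2).\tag{7.6}$$

By diagonal conjugation we may assume that all $V_{l1}=1$. The functions with $b=1$ give the first row of $u$. The others of the first kind then give $\kappa_{lb}=V_{lb}(V^{-1})_{b1}$ for $1<b<l$. The identity $VV^{-1}=1$ yields
$$(V^{-1})_{l1}=-1-\sum_{1<b<l}\kappa_{lb},\qquad l\ge2,$$
so $V$ is determined. The functions of the second kind give the remaining rows of $u$. Thus (7.6) are birational coordinates for the pairs $(u,V)$ modulo conjugation, and (b) follows.

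(c) First let $n\ge3$. By the Cauchy–Binet formula, $P_a$ is a sum of linearly independent terms, one for each $a$-element subset $I\subset\{1,\dots,n\}$. The field $E_{e,1}-E_{e,n-1}$ multiplies the term belonging to $I$ by $1-\#(I\cap\{1,n\})$, which is nonzero for some $I$. Lemma 2 therefore gives $\{\log\tau,P_a\}\ne0$. By irreducibility, $\{\log\tau,x\}\ne0$ for every root $x$ of $e$.

Now $\tau$ is the product of the roots belonging to $P_1$. So every root of $e$ is joined to one of these, and in particular two of these are joined. The coefficients $U_{1l}V_{l1}$ of $P_1$ form part of a system of birational coordinates for $(U,V)$. Hence the Galois group of $P_1$ is the full symmetric group, and any two of its roots are joined. Thus the roots of $e$ form a connected graph.

Let $e$ and $f$ be interior edges of a common triangle. By (b), the differentials of the roots of $f$ span those of the coordinates inside that triangle. One of these coordinates has nonzero bracket with $X_{e,1}$. So some root of $e$ is joined to some root of $f$, and (c) follows because $\Sigma$ is connected.

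Finally let $n=2$. The only root of $e$ is $X_e$, and $\epsilon_{ef}$ is a sum of terms $\pm1$, one for each triangle containing both $e$ and $f$. It is enough to connect any two interior edges $e,f$ of a common triangle. They are joined directly unless they have two common triangles whose terms cancel. In that case the two triangles form a digon around a puncture.

If the sides of this digon are identified, or both lie on the boundary, then $N=3$, contrary to (1.3). Otherwise one side is an interior edge having exactly one triangle in common with each of $e$ and $f$. It is joined to both, which completes the proof.

## References

[1] D. G. L. Allegretti, Voros symbols as cluster coordinates, *J. Topol.* **12** (2019) 1031–1068.

[2] P. Boalch, Symplectic manifolds and isomonodromic deformations, *Adv. Math.* **163** (2001) 137–205.

[3] T. Bridgeland and I. Smith, Quadratic differentials as stability conditions, *Publ. Math. IHÉS* **121** (2015) 155–278.

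[4] W. Bühring, Second-order linear differential equations with two irregular singular points of rank three: the characteristic exponent, *J. Comput. Appl. Math.* **118** (2000) 43–69.

[5] S. Cantat and F. Loray, Dynamics on character varieties and Malgrange irreducibility of Painlevé VI equation, *Ann. Inst. Fourier* **59** (2009) 2927–2978.

[6] G. Casale, Le groupoïde de Galois de $P_1$ et son irréductibilité, *Comment. Math. Helv.* **83** (2008) 471–519.

[7] W. A. Coppel, *Dichotomies in stability theory*, Lecture Notes in Mathematics **629** (Springer, 1978).

[8] V. Fock and A. Goncharov, Moduli spaces of local systems and higher Teichmüller theory, *Publ. Math. IHÉS* **103** (2006) 1–211.

[9] S. Fomin, M. Shapiro and D. Thurston, Cluster algebras and triangulated surfaces I, *Acta Math.* **201** (2008) 83–146.

[10] D. Gaiotto, G. W. Moore and A. Neitzke, Wall-crossing, Hitchin systems, and the WKB approximation, *Adv. Math.* **234** (2013) 239–403.

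[11] A. Goncharov and L. Shen, Quantum geometry of moduli spaces of local systems and representation theory, arXiv:1904.10491.

[12] O. Hölder, Über die Eigenschaft der Gammafunction keiner algebraischen Differentialgleichung zu genügen, *Math. Ann.* **28** (1887) 1–13.

[13] K. Iwaki and T. Nakanishi, Exact WKB analysis and cluster algebras, *J. Phys. A* **47** (2014) 474009.

[14] M. Jimbo, T. Miwa and K. Ueno, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I, *Physica D* **2** (1981) 306–352.

[15] E. R. Kolchin, *Differential algebra and algebraic groups* (Academic Press, New York, 1973).

[16] F. Labourie, Cross ratios, surface groups, $PSL(n,\mathbb R)$ and diffeomorphisms of the circle, *Publ. Math. IHÉS* **106** (2007) 139–213.

[17] O. Lisovyy and A. Naidiuk, Perturbative connection formulas for Heun equations, *J. Phys. A* **55** (2022) 434005.

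[18] M. Loday-Richaud, M. Mezzarobba and P. Remy, Rigorous numerical computation of the Stokes multipliers for linear differential equations with single level one, arXiv:2601.04901.

[19] J. Martinet and J.-P. Ramis, Elementary acceleration and multisummability I, *Ann. Inst. H. Poincaré, Phys. Théor.* **54** (1991) 331–401.

[20] A. Ostrowski, Über Dirichletsche Reihen und algebraische Differentialgleichungen, *Math. Z.* **8** (1920) 241–298.

[21] J. Pila and J. Tsimerman, Ax–Schanuel and the rank one Riemann–Hilbert correspondence, arXiv:2610.09714.

[22] R. Schäfke and D. Schmidt, The connection problem for general linear ordinary differential equations at two regular singular points with applications in the theory of special functions, *SIAM J. Math. Anal.* **11** (1980) 848–862.

[23] C. Simpson, Transcendental aspects of the Riemann–Hilbert correspondence, *Illinois J. Math.* **34** (1990) 368–391.
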